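\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\BSL}{\mathrm{BSL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
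\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\RMap}{RMap}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Enumeration of non-stable vector bundles]{A short proof of the enumeration theorem for non-stable vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du described the rank $d$ vector bundles in a stable class on a smooth affine $d$-fold by the cokernel of a Chern class map on $\K_1$. We give a short proof of his theorem by comparing $\BGL_d$ directly with the homotopy fibre of $c_{d+1}$. The comparison rests on one conjugation of matrices and on the fact that $d+1$ general hyperplanes in $\PP^{d+1}$ meet in one point. We also give a short unconditional proof of his conditional cancellation theorem in rank $d-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a commutative noetherian ring of dimension $d$. A finitely generated projective $A$-module is \emph{cancellative} if every module stably isomorphic to it is isomorphic to it. By theorems of Serre and Bass, each stable class contains a module of rank $d$, and exactly one of rank $d+1$. For affine algebras over an algebraically closed field, modules of rank $d$ are cancellative by Suslin \cite{Sus77a} (see Bhatwadekar \cite{Bha} for $C_1$-fields), whereas cancellation can fail in rank $d-2$ by Mohan Kumar \cite{Kum}. In rank $d-1$, for smooth algebras and away from small characteristics, it was proved for free modules by Fasel, Rao and Swan \cite{FRS} and for all projective modules by Fasel \cite{Fas21}.

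Over a general field, a stable class may contain several modules of rank $d$. Du \cite{Du} counted them, by analogy with a theorem of James and Thomas \cite{JT} in topology. Our aim is a short proof of his result.

Du's proof has four parts. He obtains the first homotopy sheaf of the fibre of $\BGL_d\to\BGL$ from a connecting homomorphism computed by Asok and Fasel \cite[Lemma 3.5]{AF14}. He builds the twisted Moore--Postnikov tower and untwists its first stage. He identifies the $k$-invariant with $c_{d+1}$ through the comparison of Euler classes in \cite{AF16}. Finally, he counts lifts with a motivic version of the James--Thomas theory. He notes that this last part can be replaced by an exact sequence of mapping spaces \cite[Proposition 6.7 and Remark 6.8]{Du}, and the streamlined accounts \cite{Fas21,BFL} take that route. They keep the twisted tower, and the recent treatment of the homotopy sheaf in \cite{AOSS} again relies on \cite[Lemma 3.5]{AF14}.

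We use Du's shortcut for the last part and remove the other three. Instead of constructing a $k$-invariant and then identifying it, we start with $c_{d+1}$ and check that its fibre approximates $\BGL_d$ well enough. Given Morel's theorem on $\A^{d+1}\setminus0$, this takes two observations. First, the equality $c_{d+1}(\cO(1)^{\oplus d+1})=[\mathrm{pt}]$ on $\PP^{d+1}$ shows that the Chern class induces the projection from Milnor--Witt to Milnor K-theory. Second, for odd $d$, conjugation by $\mathrm{diag}(1,\dots,1,u^{-1},u)$ shows that stabilization kills the kernel of this projection. Neither \cite[Lemma 3.5]{AF14}, nor \cite{AF16}, nor any result of \cite{Du} is used.

Here is the statement (Theorem \ref{main}).

\begin{theorem*}[Du]
Let $X$ be a smooth affine scheme of odd dimension $d\geqslant3$ over a field $k$. Let $\varphi\colon\BGL_d\to\BGL$ be the stabilization map and let $\xi\in[X,\BGL]_{\A^1}$. There is a bijection
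\[\varphi_*^{-1}(\xi)\cong\coker\big(\Delta(c_{d+1},\xi)\colon\K_1(X)\to\HH^d(X;\KM_{d+1})\big),\]
where, writing $(\Omega c_r)(\beta)\in\HH^{r-1}(X;\KM_r)$ for the Chern classes of $\beta\in\K_1(X)$,
\begin{equation}\label{delta}
\Delta(c_{d+1},\xi)\beta=(\Omega c_{d+1})(\beta)+\sum_{r=1}^{d}(\Omega c_r)(\beta)\cdot c_{d+1-r}(\xi).
\end{equation}
If $\xi$ is a bundle of rank $d$, this cokernel counts the isomorphism classes of bundles $\nu$ with $\nu\oplus\cO_X\cong\xi\oplus\cO_X$.

If $d\geqslant2$ is even and $\mathrm{c.d.}_2(k)\leqslant2$, with $k$ perfect in case it has characteristic $2$, the same holds for oriented bundles, with $\BSL$ and $\mathrm{SK}_1$ in place of $\BGL$ and $\K_1$.
\end{theorem*}

The even case is formulated in \cite[Proposition 6.15]{Du} for perfect fields of characteristic different from $2$, so the statement above contains it.

Du also proved a cancellation theorem in rank $d-1$, assuming a conjecture of Asok and Fasel on $\pi_d^{\A^1}(\A^d\setminus0)$ \cite[Theorem 7.8]{Du}. We prove it without the conjecture (Theorem \ref{corank}).

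\begin{theorem*}
Let $X$ be a smooth affine scheme of dimension $d\geqslant3$ over an algebraically closed field in which $(d-1)!$ is invertible. Then all oriented bundles of rank $d-1$ on $X$ are cancellative.
\end{theorem*}

When $d!$ is invertible, this is due to Fasel \cite{Fas21}, who allows any determinant. His main step is the vanishing of $\HH^d(X;\pi_d^{\A^1}(\A^d\setminus0))$, which our argument does not need. The symplectic results of \cite[\S8]{Du} are not considered here.

In \S2 we list the foundations, and in \S3 we compare $\BGL_d$ with the fibre of $c_{d+1}$. The enumeration theorem follows in \S4. The cancellation theorem is proved in \S5.

\section{Background from motivic homotopy theory}

A \emph{space} is a simplicial presheaf on the Nisnevich site of smooth $k$-schemes, tacitly replaced by its $\A^1$-localization \cite{MV}. Fibres are homotopy fibres, $\pi_iY$ is the $i$-th $\A^1$-homotopy sheaf, and $[Y,Z]=[Y,Z]_{\A^1}$ is the set of components of the derived mapping space $\RMap(Y,Z)$. For a strictly $\A^1$-invariant sheaf $\M$ we put $\HH^i(Y;\M)=[Y,\K(\M,i)]$. The relative cohomology of a map is the reduced cohomology of its homotopy cofibre.

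\begin{prop}[Representability; \cite{AHW1,AHW2}, {\cite[Theorem 4.3.13]{MV}}]\label{rep}
For $X$ smooth and affine, $[X,\BGL_r]$ and $[X,\BSL_r]$ are the sets of isomorphism classes of bundles and of oriented bundles of rank $r$. The space $\Z\times\BGL$ represents algebraic K-theory. In particular, direct sum makes $\BGL$ an abelian group in the homotopy category, and $[X,\Omega\BGL]=\K_1(X)$. The spaces $\BSL_r$ and $\BSL$ are simply connected, and are the fibres of the determinant maps to $\mathrm{B}\mathbb{G}_m$.
\end{prop}

Put $S_n=\A^n\setminus0$, pointed by $e_n$. Taking the last column gives an equivalence $\GL_n/\GL_{n-1}\simeq S_n$. Let $\tau\colon\KMW_n\to\KM_n$ be reduction modulo $\eta$, and let $\I^{n+1}$ be its kernel. For a field $L$ and $u\in L^\times$, the element $\langle u\rangle=1+\eta[u]$ satisfies $\langle u\rangle^2=\langle u^2\rangle=1$. For $n\geqslant1$, the group $\I^{n+1}(L)$ is generated by the elements $(\langle u\rangle-1)a$ with $a\in\KMW_n(L)$.

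\begin{prop}[Morel {\cite[Chapters 5, 6 and 8]{Mor}}]\label{morel}
Let $k$ be perfect.
\begin{enumerate}
\item For $i\geqslant2$, the sheaves $\pi_iY$ are strictly $\A^1$-invariant. Strictly $\A^1$-invariant sheaves are closed under kernels, cokernels, extensions and filtered colimits. A morphism between them is zero if it is zero on all finitely generated fields $L/k$.
\item For such a sheaf $\M$ and a smooth scheme $X$ of dimension $d$, the group $\HH^d(X;\M)$ is generated by the images of the groups $\HH^d(X,X\setminus x;\M)\cong\M_{-d}(\kappa_x)$, where $x$ has codimension $d$ and $\M_{-d}$ is the $d$-fold contraction.
\item For $n\geqslant3$, the fibre of $\BGL_{n-1}\to\BGL_n$ is $S_n$. It is $(n-2)$-connected, and $\pi_{n-1}S_n=\KMW_n$. Multiplying one coordinate by $u\in L^\times$ acts on $\KMW_n(L)$ as $\langle u\rangle$.
\end{enumerate}
\end{prop}

On symbols, the last assertion is the identity $[ua]-[u]=\langle u\rangle[a]$; see also \cite[\S6.2]{AF15}. For finite fields, Morel's results use \cite{HK}.

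\begin{prop}[Chern classes]\label{chern}
The usual Chern classes come from classes $c_r\in\HH^r(\BGL;\KM_r)$. The class $c_{d+1}$ vanishes on $\BGL_d$, and the Whitney formula $c(\alpha+\alpha')=c(\alpha)c(\alpha')$ holds for maps $\alpha,\alpha'$ from any space to $\BGL$.
\end{prop}

\begin{proof}
Each of $\BGL$, $\BGL_d$ and $\BGL\times\BGL$ is a sequential colimit of products $Y_i$ of Grassmannians \cite[Proposition 4.3.7]{MV}. These are cellular, so $\HH^{r-1}(Y_i;\KM_r)=\CH^{r-1}(Y_i)\otimes k^\times$, and the transition maps between these groups are onto. The Milnor sequence gives $\HH^r(\operatorname{colim}Y_i;\KM_r)=\lim\CH^r(Y_i)$. All three assertions thus follow from the classical ones for the tautological bundles.
\end{proof}

From obstruction theory we need only the following bound. A \emph{sheaf on $X$} is a sheaf of homotopy types on the small Nisnevich site of $X$, and $\pi_0\mathcal F(X)$ denotes the set of components of its derived global sections.

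\begin{prop}[Homotopy dimension; {\cite[Theorem 3.18]{CM}}]\label{dim}
Let $X$ be smooth of dimension $d\geqslant2$. A map of sheaves on $X$ whose fibres are stalkwise $(d-1)$-connected, respectively $d$-connected, is surjective, respectively bijective, on components of global sections. In particular, $\HH^i(X;-)=0$ for $i>d$, and a $(d-1)$-connected sheaf $\mathcal F$ has a section and satisfies $\pi_0\mathcal F(X)\cong\HH^d(X;\pi_d\mathcal F)$.
\end{prop}

\begin{remark}\label{lifts}
Let $F\to Y\to Z$ be a fibre sequence of simply connected spaces. The local lifts of a map $X\to Z$ to $Y$ form a sheaf on $X$, locally equivalent to $F$. A global lift $y$ is locally null-homotopic, and the null-homotopy is locally unique up to homotopy. Hence the long exact sequence of homotopy sheaves based at $y$ is the restriction to $X$ of that of $F\to Y\to Z$.
\end{remark}

The last statement of this section is needed only for even $d$ and in \S5. Its proof is the standard one; compare \cite[Proposition 6.1]{FRS} and \cite[Theorem 2.1]{Fas15}.

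\begin{prop}\label{vanish}
Let $X$ be smooth and affine of dimension $d\geqslant2$. Suppose that $m$ is invertible in $k$ and that $\mathrm{c.d.}_\ell(k)\leqslant e$ for all primes $\ell\mid m$. Then $\HH^p(X;\KM_{d+e}/m)=0$ for $p\geqslant d-1$. If $m$ is even, then $\I^{d+e+1}=0$ and $\I^{d+e}\cong\KM_{d+e}/2$ on $X$.
\end{prop}

\begin{proof}
Affine schemes \'etale over $X$ have \'etale $\ell$-cohomological dimension at most $d+e$, by \cite[VI.7.2]{Mil} and Hochschild--Serre. So the Leray spectral sequence
\[\mathrm E_2^{p,q}=\HH^p(X;\mathcal H^q(\mu_m^{\otimes r}))\Longrightarrow\HH^{p+q}_{\text{\'et}}(X;\mu_m^{\otimes r})\]
has $\mathcal H^q=0$ for $q>d+e$, and has no terms with $p>d$. For $p\geqslant d-1$, the term $\mathrm E_2^{p,d+e}$ is therefore a subquotient of $\HH^{p+d+e}_{\text{\'et}}(X;\mu_m^{\otimes r})=0$. Now use the norm residue isomorphism $\KM_q/m\cong\mathcal H^q(\mu_m^{\otimes q})$ \cite{Voe}. In characteristic different from $2$, the sheaves $\I^q$ are the powers of the fundamental ideal of the Witt ring. They satisfy $\I^q/\I^{q+1}\cong\KM_q/2$ \cite{OVV}, and $\bigcap_q\I^q=0$ by Arason--Pfister. This gives the second assertion.
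\end{proof}

\section{$\A^1$-homotopy study of the stabilization map}

Fix $d\geqslant2$ and put $n=d+1$. We take $k$ perfect in the proofs of this section. The conclusions then hold over any field by base change from the prime field, which commutes with $\A^1$-localization, fibres and homotopy sheaves \cite[Appendix A]{Hoy}.

Let $F$ be the fibre of $\varphi\colon\BGL_d\to\BGL$, and let $E$ be the fibre of $c_n\colon\BGL\to\K(\KM_n,n)$. Choose any null-homotopy of $c_n\varphi$. It gives a map of fibre sequences
\[
\begin{tikzcd}
F\ar[r]\ar[d,"f"']&\BGL_d\ar[r,"\varphi"]\ar[d,"q"']&\BGL\ar[d,equal]\\
\K(\KM_n,d)\ar[r]&E\ar[r]&\BGL.
\end{tikzcd}
\]
The factorization of $\varphi$ through $\BGL_n$ gives a fibre sequence $S_n\xrightarrow{j}F\to F'$, where $F'$ is the fibre of $\BGL_n\to\BGL$. The spheres $S_{n+1},S_{n+2},\dots$ are $d$-connected, hence so is $F'$. Thus $F$ is $(d-1)$-connected, and the first of the maps
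\[\KMW_n=\pi_dS_n\xrightarrow{\ j_*\ }\pi_dF\xrightarrow{\ f_*\ }\KM_n\]
is onto.

\begin{prop}\label{bezout}
We have $f_*j_*=\pm\tau$.
\end{prop}

\begin{proof}
All cohomology in this proof has coefficients in $\KM_n$. The null-homotopy lifts $c_n$ to a relative class $\bar c\in\HH^n(\BGL,\BGL_d)$. By construction, its restriction to the pair $(*,F)$ is the suspension of $f$.

Bundles of rank $n$ with a nowhere vanishing section are classified by the homotopy quotient of $S_n$ by $\GL_n$. This quotient is equivalent to $\BGL_d$, because the stabilizer of $e_n$ is $\GL_d\ltimes\mathbb G_a^d$. The section $(x_1,\dots,x_n)$ of $\cO(1)^{\oplus n}$ on $\PP^n$ vanishes only at the origin $0$ of the chart $\A^n=\{x_0\neq0\}$. It therefore defines a map of pairs
\[(\PP^n,\PP^n\setminus0)\to(\BGL_n,\BGL_d)\to(\BGL,\BGL_d).\]
Let $t$ be the pull-back of $\bar c$, and consider the isomorphisms
\[\Z=\CH^n(\PP^n)\xleftarrow{\ \cong\ }\HH^n(\PP^n,\PP^n\setminus0)\xrightarrow{\ \cong\ }\HH^n(\A^n,S_n)\cong\HH^d(S_n)\cong\Hom(\KMW_n,\KM_n).\]
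The first holds because both groups are freely generated by the point $0$. The others come from excision, the contractibility of $\A^n$, and the $(d-1)$-connectedness of $S_n$.

On the left, $t$ maps to $c_n(\cO(1)^{\oplus n})=1$. Over $\A^n$ the bundle is trivial and the section is the identity, so the map of pairs restricts to $(\A^n,S_n)\simeq(*,S_n)\xrightarrow{j}(*,F)\to(\BGL,\BGL_d)$. Hence on the right $t$ maps to $\pm f_*j_*$, which is therefore a generator. Write $\tau=m\cdot f_*j_*$ with $m\in\Z$. As $\tau$ is onto, $\KM_n(k(t_1,\dots,t_n))$ is $m$-divisible. Iterated residues map this group onto $\Z$, so $m=\pm1$.
\end{proof}

\begin{prop}\label{conj}
If $d$ is odd, then $j_*$ vanishes on $\I^{n+1}$.
\end{prop}

\begin{proof}
It is enough to check this on a finitely generated field $L/k$. The map $j$ factors as
\[S_n\simeq\GL_{d+1}/\GL_d\hookrightarrow\GL_{d+2}/\GL_d\to F.\]
The group $\SL_2$ in the lower right corner of $\GL_{d+2}$ commutes with $\GL_d$. So it acts by conjugation on the pointed scheme $\GL_{d+2}/\GL_d$. Each element of $\SL_2(L)$ is a product of elementary matrices, so its action is pointed $\A^1$-homotopic to the identity.

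Apply this to $\mathrm{diag}(u^{-1},u)$, with $u\in L^\times$. Conjugation by this element preserves $\GL_{d+1}/\GL_d$, where it acts on the last column by
\[(v_1,\dots,v_d,v_{d+1})\longmapsto(uv_1,\dots,uv_d,v_{d+1}).\]
By Proposition \ref{morel}(3), we get $j_*(\langle u\rangle^da)=j_*(a)$ for all $a\in\KMW_n(L)$. Since $d$ is odd, $\langle u\rangle^d=\langle u\rangle$. So $j_*$ kills the generators $(\langle u\rangle-1)a$ of $\I^{n+1}(L)$.
\end{proof}

\begin{prop}\label{fibre}
The fibre $G$ of $q\colon\BGL_d\to E$ is $(d-1)$-connected, and $\pi_dG$ is a quotient of $\I^{d+2}$. If $d$ is odd, then $G$ is $d$-connected.
\end{prop}

\begin{proof}
The space $G$ is also the fibre of $f$. Since $j_*$ is onto and $f_*j_*=\pm\tau$, the map $f_*$ is onto with kernel $j_*(\I^{d+2})$. Now apply the long exact sequence of $f$ and Proposition \ref{conj}.
\end{proof}

\begin{remark}
The class $\bar c$ plays the part of a Thom class, as in the classical description of the Euler class and in \cite{AF16}. Proposition \ref{conj} is an algebraic form of the relation between row and column operations on Stiefel manifolds \cite{Jam}. Conjugation by a centralizing matrix is also familiar from proofs of homological stability.
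\end{remark}

\section{Application to enumeration in rank $d$}

\begin{theorem}\label{main}
Let $X$ be a smooth affine $k$-scheme of dimension $d\geqslant2$. Consider either of the following cases.
\begin{enumerate}
\item The integer $d$ is odd, and $(B_r,B,\Gamma)=(\BGL_r,\BGL,\K_1(X))$.
\item The integer $d$ is even, $\mathrm{c.d.}_2(k)\leqslant2$, the field $k$ is perfect if it has characteristic $2$, and $(B_r,B,\Gamma)=(\BSL_r,\BSL,\mathrm{SK}_1(X))$.
\end{enumerate}
For every $\xi\in[X,B]$, the fibre of $[X,B_d]\to[X,B]$ over $\xi$ is in bijection with the cokernel of the homomorphism $\Gamma\to\HH^d(X;\KM_{d+1})$ given by \eqref{delta}. Two bundles lie in the same fibre if and only if they become isomorphic after adding $\cO_X$.
\end{theorem}

\begin{proof}
Put $n=d+1$, and let $E_B$ be the fibre of $c_n$ on $B$. The base change $B_d\to E_B$ of $q$ along $B\to\BGL$ again has fibre $G$.

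\emph{Step 1: the map $[X,B_d]\to[X,E_B]$ is bijective.} In case (1), this is immediate from Propositions \ref{fibre} and \ref{dim}.

In case (2), the spaces $G$, $B_d$ and $E_B$ are simply connected. By Proposition \ref{dim} and Remark \ref{lifts}, the space of lifts of any map $X\to E_B$ has $\HH^d(X;\pi_dG)$ as its set of components. Since $\HH^d(X;-)$ is right exact, it suffices to see that $\HH^d(X;\I^{d+2})=0$. In characteristic different from $2$, this is Proposition \ref{vanish} with $m=e=2$. In characteristic $2$, it follows from Proposition \ref{morel}(2): we have $(\I^{d+2})_{-d}(\kappa_x)=\I^2(\kappa_x)=0$, because every element of the perfect field $\kappa_x$ is a square.

\emph{Step 2: the fibre is a cokernel.} Consider the fibre sequence
\[\RMap(X,E_B)\to\RMap(X,B)\xrightarrow{c_n}\RMap(X,\K(\KM_n,n)).\]
Its base is connected, because $n>\dim X$, and has fundamental group $\HH^d(X;\KM_n)$. By the exact homotopy sequence, the classes in $[X,E_B]$ above $\xi$ are in bijection with the cokernel of
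\begin{equation}\label{loops}
(c_n)_*\colon\pi_1(\RMap(X,B),\xi)\to\HH^d(X;\KM_n).
\end{equation}

\emph{Step 3: the formula.} Let $S^1$ be the simplicial circle, and let $\sigma$ be the generator of $\HH^1(S^1;\Z)$. Then
\[\HH^r(S^1\times X;\M)=\HH^r(X;\M)\oplus\sigma\cdot\HH^{r-1}(X;\M),\]
and taking the coefficient of $\sigma$ is the usual identification of loops in $\RMap(X,\K(\M,r))$ with $\HH^{r-1}(X;\M)$. An element $\beta\in\K_1(X)$ is a loop $\hat\beta\colon S^1\times X\to\BGL$ based at $0$. By the definition of $\Omega c_r$, we have $c_r(\hat\beta)=\sigma\cdot(\Omega c_r)(\beta)$ for $r\geqslant1$.

Translation $\beta\mapsto\hat\beta+\xi$ identifies $\K_1(X)$ with $\pi_1(\RMap(X,\BGL),\xi)$. In case (2), the source of \eqref{loops} is the kernel of the determinant on this group, since $\pi_2\RMap(X,\mathrm B\mathbb G_m)=0$. So in both cases translation identifies $\Gamma$ with the source of \eqref{loops}. The Whitney formula on $S^1\times X$ gives
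\[c_n(\hat\beta+\xi)=c_n(\xi)+\sigma\cdot\sum_{r=1}^{n}(\Omega c_r)(\beta)\cdot c_{n-r}(\xi).\]
The coefficient of $\sigma$ is \eqref{delta}, as required.

Finally, $B_{d+1}\to B$ has the $d$-connected fibre $F'$. So $[X,B_{d+1}]\to[X,B]$ is bijective, and the last assertion follows from Proposition \ref{rep}.
\end{proof}

\section{Application to cancellation in rank $d-1$}

In this section, $k$ is algebraically closed, $X$ is smooth and affine of dimension $d\geqslant3$, and $(d-1)!\in k^\times$. Proposition \ref{vanish}, with $m=2$ and $e=0$, shows that $\KMW_d=\KM_d$ on $X$.

As in \cite{Du,Fas21}, we combine Suslin's matrices with divisibility, and we borrow from \cite{Fas21} the idea of setting divisibility against torsion. The difference is that we apply Suslin's map to both of the relevant homotopy sheaves of $S_d$, so that the cohomology of the second never has to be computed.

\begin{prop}\label{torsion}
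If $\M$ is strictly $\A^1$-invariant and $\M\otimes\Q=0$, then $\HH^d(X;\M)=0$.
\end{prop}

\begin{proof}
The group $\HH^d(X;\KMW_d)=\CH^d(X)$ is divisible. Indeed, it is generated by images of Picard groups of smooth affine curves, and these are quotients of groups of points of Jacobians.

For a point $x$ of codimension $d$, \'etale coordinates at $x$ give isomorphisms, natural in $\M$,
\[\HH^d(X,X\setminus x;\M)\cong\HH^d(\A^d,S_d;\M)\cong\HH^{d-1}(S_d;\M)\cong\Hom(\KMW_d,\M).\]
These groups are torsion, since the cohomology of $S_d$ commutes with $-\otimes\Q$. By naturality, the class in $\HH^d(X;\M)$ defined by $a\colon\KMW_d\to\M$ lies in the image of $a_*\colon\HH^d(X;\KMW_d)\to\HH^d(X;\M)$. This map is zero, because $a$ has finite order and the source is divisible. We conclude by Proposition \ref{morel}(2).
\end{proof}

\begin{prop}\label{onto}
For $n\in\{d,d+1\}$ and $i\in\{d-1,d\}$, the last column map $p\colon\SL_n\to S_n$ induces a surjection $\HH^i(X;\pi_i\SL_n)\to\HH^i(X;\pi_iS_n)$.
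\end{prop}

\begin{proof}
Put $N=(n-1)!$, and define $\psi\colon S_n\to S_n$ by $\psi(v)=(v_1^N,v_2,\dots,v_n)$. Suslin's theorem \cite{Sus77} says that, for a unimodular column $v$ over any commutative ring, $\psi(v)$ is the last column of a matrix in $\SL_n$. Apply it over the affine scheme $\GL_n/\GL_{n-1}\simeq S_n$, and multiply the matrix on the right by the inverse of its value at the base point. This factors $\psi$ through $p$ as a pointed map. So it suffices to prove that $\psi_*$ is onto on $\HH^i(X;\pi_iS_n)$.

The sphere $S_n$ is a suspension, and $\psi$ is $N$ times the identity in $[S_n,S_n]=\KMW_0(k)=\Z$ \cite[Lemma 3.14 and Corollary 6.43]{Mor}. Hence $\psi$ acts as $N$ on $\pi_{n-1}S_n$ and on reduced cohomology.

Let $i=d-1$. If $n=d+1$, the group is zero. If $n=d$, we need multiplication by $N$ to be onto on $\HH^{d-1}(X;\KM_d)$. It factors as
\[\HH^{d-1}(X;\KM_d)\to\HH^{d-1}(X;N\KM_d)\to\HH^{d-1}(X;\KM_d).\]
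The cokernels of these two maps embed in $\HH^d(X;{}_N\KM_d)$ and $\HH^{d-1}(X;\KM_d/N)$, where ${}_N\KM_d$ is the $N$-torsion subsheaf. These groups vanish by Propositions \ref{torsion} and \ref{vanish}.

Let $i=d$. By Proposition \ref{torsion} and right exactness, it suffices that the cokernel of $\psi_*$ on $\pi_dS_n$ be torsion. We show that all the relative homotopy sheaves $\pi_r(\psi)$ are torsion. Otherwise, take the least $r\geqslant2$ with $\M=\pi_r(\psi)\otimes\Q\neq0$. The rational relative Hurewicz theorem, applied to the simply connected stalks, shows that the first non-zero rational homology sheaf of $\psi$ is $\M$, in degree $r$. Thus $\HH^r(\psi;\M)=\Hom(\M,\M)\neq0$. But $\M$ is a strictly $\A^1$-invariant sheaf of $\Q$-vector spaces, so $\psi^*=N$ is bijective on $\widetilde\HH^*(S_n;\M)$. This forces $\HH^*(\psi;\M)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{corank}
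The map $[X,\BSL_{d-1}]\to[X,\BSL]$ is injective.
\end{theorem}

\begin{proof}
As in \S4, we have $[X,\BSL_{d+1}]=[X,\BSL]$. So it suffices to treat $[X,\BSL_{n-1}]\to[X,\BSL_n]$ for $n=d$ and $n=d+1$. Fix $z\colon X\to\BSL_n$. Let $\cL$ be the sheaf on $X$ of lifts of $z$ to $\BSL_{n-1}$, and let $\cG$ be the sheaf of loops at $z$. The classes above $z$ are the orbits of the group $\pi_0\cG(X)$ on $\pi_0\cL(X)$. We must show that any two lifts $y$ and $y'$ lie in one orbit.

Write $\cL_{\leqslant i}$ for the Postnikov truncations of $\cL$. The sheaf $\cL_{\leqslant d-2}$ is contractible, and $\pi_0\cL(X)=\pi_0\cL_{\leqslant d}(X)$ by Proposition \ref{dim}. It is therefore enough to prove the following, first for $i=d-1$ and then for $i=d$: if $y$ and $y'$ agree in $\pi_0\cL_{\leqslant i-1}(X)$, then some translate $gy$ agrees with $y'$ in $\pi_0\cL_{\leqslant i}(X)$.

Take $y$ as base point, and let $\cG_{\geqslant i}$ and $\cL_{\geqslant i}$ be the $(i-1)$-connected covers. By hypothesis, $y'$ lifts to $\cL_{\geqslant i}$. By Remark \ref{lifts}, the orbit map $g\mapsto gy$ induces $p_*$ on homotopy sheaves. We obtain a commutative square
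\[
\begin{tikzcd}
\pi_0\cG_{\geqslant i}(X)\ar[r]\ar[d]&\pi_0\cL_{\geqslant i}(X)\ar[d]\\
\HH^i(X;\pi_i\SL_n)\ar[r,"p_*"]&\HH^i(X;\pi_iS_n).
\end{tikzcd}
\]
The left arrow is onto by Proposition \ref{dim}, since it comes from a map with $i$-connected fibres and $i\geqslant d-1$. The bottom arrow is onto by Proposition \ref{onto}. Hence some $gy$ has the same image in $\HH^i(X;\pi_iS_n)$ as the lift of $y'$. The map $\cL_{\geqslant i}\to\cL_{\leqslant i}$ factors through $\K(\pi_iS_n,i)$, so $gy$ and $y'$ agree in $\pi_0\cL_{\leqslant i}(X)$.
\end{proof}

\end{document}
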